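# Saving Critical Nodes with Firefighters in Time $k^{O(k)}(n+m)$, with a Matching Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fire spreads from a source through a graph with $n$ vertices and $m$ edges, and one vertex can be protected per round. We study the problem of deciding whether $k$ firefighters can keep the fire away from a given critical set. Choudhari, Dasgupta, Misra and Ramanujan solved it in time $k^{O(k^3)}nm^2$.

We give a deterministic algorithm with running time $O((2.28k)^k(n+m))$. It also applies to directed graphs and extends to arbitrary arrival schedules of the firefighters. We then show that the exponent is optimal up to a constant factor. Under the $k\times k$ Clique Hypothesis there is no $2^{o(k\log k)}n^{O(1)}$-time algorithm, even for undirected graphs with one critical vertex.

Finally, we prove corresponding upper and lower bounds for the model in which the fire must also stop spreading within $k$ rounds.

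## 1 Introduction

Hartnell's firefighting game [11] models the defence of a network against a contagion when resources become available gradually. It is played on a graph $G$ with a source vertex $s$.

- Initially, $s$ is the only burning vertex.
- In the first half of each round $1,2,3,\dots$, the defender may place a firefighter on a vertex that is not burning. This vertex is *protected* from then on.
- In the second half of the round, all unprotected neighbours of burning vertices catch fire.

In SAVING A CRITICAL SET (SACS) we are also given a vertex set $C$ and a budget $k$. The question is whether $k$ firefighters can ensure that no vertex of $C$ ever burns. This is a separation problem with deadlines. The deadlines depend on the separator itself, since a protected vertex can delay the fire on its way to another one.

Choudhari, Dasgupta, Misra and Ramanujan [5] proved that SACS is fixed-parameter tractable in $k$. Their algorithm recurses on tight separator sequences and takes time $k^{O(k^3)}nm^2$. On trees they obtained time $4^kn^{O(1)}$. These results leave open the correct dependence on $k$ in general graphs, and in particular whether it can be single-exponential.

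**Our Contributions and Methodology.** We solve SACS in time $O((2.28k)^k(n+m))$ and polynomial space, on undirected and directed graphs (Theorem 9). With $b\le k$ firefighters per round, the bound becomes $O((2.28k/b)^k(n+m))$.

The algorithm combines two known branching rules. One pushes a minimum separator towards the sink, as in the enumeration of important separators [15, 4, 6]. The other branches on the vertices of a short path, as in the algorithm of Golovach and Thilikos for length-bounded cuts [10]. Our observation is that the *first* solution vertex on a *shortest* path from $s$ already has its final deadline. Consequently, no burning times have to be guessed.

We also show that a $2^{o(k\log k)}n^{O(1)}$-time algorithm for SACS would refute the $k\times k$ Clique Hypothesis (Theorem 10). Under this hypothesis, the optimal dependence on $k$ is therefore $2^{\Theta(k\log k)}$, and the single-exponential bound for trees does not extend to general graphs. The reduction encodes a choice by the position at which a path is cut, and reads it through path lengths. This is a familiar device in hardness proofs for length-bounded cuts [10, 8]. In our setting the number of rounds is tied to the budget, so all lengths must also be linear in the parameter.

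**Related Work.** Finbow and MacGillivray [9] survey the firefighting game. Saving a prescribed set is NP-hard already on trees [12], and the view of a strategy as a cut built over time appears in [1]. Parameterized algorithms and hardness results for other objectives and parameters are given in [3, 2, 7]. We know of no earlier improvement of the bound of [5] for general graphs.

Lokshtanov, Marx and Saurabh [14] introduced $k\times k$ CLIQUE as a source of $2^{\Omega(k\log k)}$ lower bounds and derived its hardness from the Exponential Time Hypothesis (ETH). Refutations of ETH were announced in October 2026 (see [16, 13]), and we do not use ETH. Szeider [18] proposed the hardness of $k\times k$ CLIQUE as a hypothesis in its own right. Its status after these announcements is discussed in [16, 17].

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. Graphs may be directed, and an undirected edge is treated as two opposite arcs. Paths and the fire follow the arcs.

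**Graphs and Separators.** Let $A$ and $C$ be disjoint vertex sets of $G$. An *$A$–$C$ separator* is a set $S\subseteq V(G)\setminus(A\cup C)$ that meets every path from $A$ to $C$. We write $\lambda_G(A,C)$ for the minimum size of such a set, or $\infty$ if there is none. We write $R(s,X)$ for the set of vertices reachable from $s$ in $G\setminus X$.

The following property of the minimum separator closest to $C$ is standard [6, Chapter 8]. We include the short proof.

**Lemma 1.** *Given $G,A,C$ and an integer $p\ge0$, in time $O((p+1)(n+m))$ one can either conclude that $\lambda_G(A,C)>p$, or find a minimum $A$–$C$ separator $S$ such that*
$$\lambda_G(A\cup\{v\},C)>\lambda_G(A,C)\qquad\text{for every }v\in S.$$

*Proof.* Split each vertex $v\notin A\cup C$ into an arc $v^-v^+$ of capacity one, and give the original arcs infinite capacity. Perform up to $p+1$ unit augmentations from $A$ to $C$. If all succeed, then $\lambda_G(A,C)>p$.

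Otherwise we have a maximum flow, of value $\lambda=\lambda_G(A,C)$. Let $D$ be the set of nodes that can reach $C$ in the residual network. The arcs entering $D$ form a minimum cut, so they are the arcs $v^-v^+$ of a minimum separator $S$. For $v\in S$ there is a residual path from $v^+$ to $C$. Augmenting along it gives a flow of value $\lambda+1$ from $A\cup\{v^+\}$ to $C$. Hence every $(A\cup\{v\})$–$C$ separator has more than $\lambda$ vertices. ∎

**Saving a Critical Set.** A *schedule* is a sequence of integers $1\le t_1\le\dots\le t_k$, where $k\ge1$. Firefighter $j$ is either placed in round $t_j$ on a non-burning vertex outside $C$, or left unused. The game described in the introduction has $t_j=j$. The game with $b$ firefighters per round has $t_j=\lceil j/b\rceil$.

> **SAVING A CRITICAL SET (SACS)**
>
> *Input:* A graph $G$, a vertex $s$, a set $C\subseteq V(G)\setminus\{s\}$, an integer $k$, and a schedule ($t_j=j$ unless stated otherwise).
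>
> *Parameter:* $k$.
>
> *Question:* Can the firefighters be placed so that no vertex of $C$ ever burns?

As in [5], critical vertices cannot themselves be protected. To allow this, attach a pendant vertex to each of them and make the pendant vertices critical instead.

The definition of a $k$-step strategy in [5] also asks that the fire stop spreading after $k$ rounds. The partial strategies computed by the algorithm of [5] do not carry this requirement. We treat the problem without the requirement in Section 3, and with it in Section 4.

**Definition 2 (Arrival Times and Solutions).** Let $X\subseteq V(G)\setminus\{s\}$. The *arrival time* $d_X(v)$ is the length of a shortest path from $s$ to $v$ with no internal vertex in $X$, or $\infty$ if there is none. The set $X$ is *timely* if there is an injection $\varphi\colon X\to[k]$ with $t_{\varphi(x)}\le d_X(x)$ for all $x\in X$. A *solution* is a timely $s$–$C$ separator.

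Arrival times are monotone: if $Y\subseteq X$, then $d_Y(v)\le d_X(v)$ for all $v$.

An injection $\varphi$ maps one of any $j$ vertices to an index at least $j$. Thus $X$ is timely if and only if $|X|\le k$ and, for each $j\le |X|$, the $j$-th smallest arrival time in $X$ is at least $t_j$. In particular, a timely set $X$ can be served by the first $|X|$ firefighters, and one breadth-first search tests timeliness.

**Lemma 3.** *A set $X\subseteq V(G)\setminus(C\cup\{s\})$ is the set of protected vertices of some play if and only if it is timely. In such a play, a vertex $v\notin X$ is burning after round $t$ if and only if $d_X(v)\le t$. Hence an instance is a* YES*-instance if and only if it has a solution.*

*Proof.* Consider a play with protected set $X$. No vertex of $X$ ever burns and no other vertex is ever protected, so the second assertion follows by induction on $t$. Suppose that $x\in X$ is first protected in round $t$ and that $d_X(x)<t$. Then an in-neighbour of $x$ is burning after round $d_X(x)-1$, so $x$ catches fire before it is protected. This is impossible, and hence $X$ is timely.

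Conversely, let $\varphi$ witness that $X$ is timely, and protect each $x\in X$ in round $t_{\varphi(x)}$. We show by induction that the burning set after round $t$ is $\{v\notin X:d_X(v)\le t\}$. If this holds after round $t-1$, then the placements of round $t$ are legal. Every $x\in X$ with a burning in-neighbour has $t_{\varphi(x)}\le d_X(x)\le t$, so it is protected before the fire spreads in round $t$. The claim for round $t$ follows. ∎

**Parameterized Complexity.** Our terminology is that of [6]. An instance of $k\times k$ CLIQUE is a graph on the vertex set $[k]\times[k]$, and the question is whether it has a clique of the form $\{(i,x_i):i\in[k]\}$. The *$k\times k$ Clique Hypothesis* [18] states that no deterministic algorithm solves this problem in time $2^{o(k\log k)}$.

## 3 Tight Bounds for Saving a Critical Set

If the fire reaches a minimum $s$–$C$ separator late enough, we can simply protect that separator. Otherwise, there is a short path from $s$ to one of its vertices. A solution either meets this path, which leaves few choices for one of its vertices, or lets the whole path burn, which increases the size of the minimum separator. Section 3.1 turns this into an algorithm.

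Section 3.2 shows that the resulting $k^{O(k)}$ choices are conditionally unavoidable. In the hard instances, most firefighters are needed to build a large barrier around the critical vertex. The others must delay the fire until the barrier is complete.

### 3.1 The Algorithm

Fix an instance. A recursive call receives two sets: a set $A\ni s$ of vertices that are assumed to burn, and a set $Y$ of vertices that are assumed to be protected. The sets $A$, $Y$ and $C$ are pairwise disjoint. The *load* of the call is
$$\sigma(A,Y)=|Y|+\lambda_{G\setminus Y}(A,C).$$
The initial call is $\mathrm{Solve}(\{s\},\emptyset)$.

> **Algorithm 1:** $\mathrm{Solve}(A,Y)$
>
> 1. Apply Lemma 1 to $G\setminus Y$, $A$, $C$ and $p=k-|Y|$. If $\sigma(A,Y)>k$, return NO. Otherwise, let $S$ be the separator found and let $\sigma=|Y|+|S|$.
> 2. If $S=\emptyset$, or if $d_Y(v)\ge t_\sigma$ for all $v\in S$, then return $Y\cup S$ if this set is timely, and NO if it is not.
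> 3. Choose $v\in S$ with $d_Y(v)<t_\sigma$, and a shortest path $s=u_0,u_1,\dots,u_\ell=v$ in $G\setminus Y$.
> 4. *(Protecting branches.)* For each $i\in[\ell]$ with $u_i\notin A\cup C$, call $\mathrm{Solve}(A,Y\cup\{u_i\})$.
> 5. *(Burning branch.)* Call $\mathrm{Solve}(A\cup\{v\},Y)$.
> 6. If one of these calls returns a set, return that set. Otherwise return NO.

#### Correctness of the Algorithm

We begin with the behaviour of the load.

**Lemma 4.** *The load does not decrease in a protecting branch, and it strictly increases in the burning branch.*

*Proof.* If $S'$ is an $A$–$C$ separator in $G\setminus(Y\cup\{u_i\})$, then $S'\cup\{u_i\}$ is one in $G\setminus Y$. So in a protecting branch the minimum separator size drops by at most one, while $|Y|$ grows by one. The second assertion is Lemma 1. ∎

A call that branches satisfies $|Y|<\sigma\le k$. Every root-to-leaf path of the recursion therefore has at most $k$ branches of each kind.

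Call a subset $Y\subseteq X$ *settled in $X$* if $d_Y(y)=d_X(y)$ for all $y\in Y$. This says that the vertices of $X\setminus Y$ do not delay the fire on its way to any vertex of $Y$.

**Lemma 5.** *Let $X$ be timely and let $Y$ be settled in $X$.*

*(a) The set $Y$ is timely.*

*(b) Let $P$ be a shortest path in $G\setminus Y$ from $s$ to some vertex. If $P$ meets $X$, and $y$ is the first vertex of $X$ on $P$, then $Y\cup\{y\}$ is settled in $X$.*

*Proof.* For (a), restrict the injection for $X$ to $Y$.

For (b), the part of $P$ up to $y$ has length $d_Y(y)$ and no internal vertex in $X$. Hence $d_X(y)\le d_Y(y)$. The same inequality holds on $Y$ by assumption. By monotonicity, every $w\in Y\cup\{y\}$ therefore satisfies
$$d_X(w)\le d_Y(w)\le d_{Y\cup\{y\}}(w)\le d_X(w).\qquad∎$$

We say that a call $(A,Y)$ *agrees* with a solution $X$ if $A\subseteq R(s,X)$ and $Y$ is settled in $X$.

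**Lemma 6.** *Every set returned by the algorithm is a solution. A call that agrees with some solution returns a set.*

*Proof.* A set $Y\cup S$ returned in Step 2 is timely. It separates $s$ from $C$ because $s\in A$.

We prove the second assertion by induction on the height of the call in the recursion tree. Let $(A,Y)$ agree with $X$. Since $A\subseteq R(s,X)$, the set $X\setminus Y$ is an $A$–$C$ separator in $G\setminus Y$. Thus $\sigma(A,Y)\le|X|\le k$, and the call passes Step 1.

Suppose that the call stops in Step 2, and put $Z=Y\cup S$. By Lemma 5(a), the set $Y$ can be served by the first $|Y|$ firefighters. This assignment remains valid for $Z$, because $d_Z\ge d_Y$. Every $v\in S$ has $d_Z(v)\ge d_Y(v)\ge t_\sigma$, so firefighters $|Y|+1,\dots,\sigma$ can serve $S$ in any order. Hence $Z$ is timely and is returned.

Otherwise, let $P$ be the path chosen in Step 3. If $P$ avoids $X$, then $v\in R(s,X)$, and the burning branch agrees with $X$. If $P$ meets $X$, let $u_i$ be the first vertex of $X$ on $P$. Then $u_i\notin A\cup C$, and the protecting branch for $u_i$ agrees with $X$ by Lemma 5(b). In both cases a recursive call returns a set by induction. ∎

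The initial call agrees with every solution, so Lemmas 3 and 6 give the following.

**Corollary 7.** *Algorithm 1 returns a solution on every* YES*-instance, and returns* NO *on every other instance.*

#### Running Time Analysis

**Lemma 8.** *Let $B\ge5/4$ be a real number with $B>t_k-1$. Algorithm 1 runs in time*
$$O\Bigl((n+m)\,B^k\prod_{j=1}^k\Bigl(1-\frac{t_j-1}{B}\Bigr)^{-1}\Bigr),$$
*where the hidden constant is absolute.*

*Proof.* A call with $|Y|=r$ performs one flow computation and a constant number of breadth-first searches. Apart from its recursive calls, it takes time $O((k-r+1)(n+m))$.

Partition the calls into *runs*, which are the maximal sequences of calls linked by burning branches. Within a run, $Y$ is fixed and the load strictly increases. If $|Y|=r$, then every call of the run except the last has load in $\{r+1,\dots,k\}$. So the run has at most $k-r+1$ calls.

A run with $|Y|=r$ is reached from the root through exactly $r$ protecting branches. For the $j$-th of them, record the load $\sigma_j$ of the parent call and the index $i_j$ chosen in Step 4. By Lemma 4 and Step 3,
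$$1\le\sigma_1\le\dots\le\sigma_r\le k,\qquad 1\le i_j\le t_{\sigma_j}-1.$$
The record determines the run. Indeed, the loads within a run are distinct, so $\sigma_j$ identifies a call of the preceding run, and $i_j$ identifies one of its children.

The number of records of length $r$ is at most the coefficient of $z^r$ in
$$\Phi(z)=\prod_{j=1}^k\frac1{1-(t_j-1)z}.$$
All coefficients are nonnegative and the series converges at $1/B$, so this coefficient is at most $B^r\Phi(1/B)$. The total time is therefore at most $O(n+m)$ times
$$\Phi(1/B)\sum_{r=0}^k(k-r+1)^2B^r\le B^k\,\Phi(1/B)\sum_{i\ge0}(i+1)^2(4/5)^i.$$
The last sum is a constant. ∎

We can now state the main algorithmic result.

**Theorem 9.** *On undirected and directed graphs,* SACS *can be solved deterministically in polynomial space and in time*
$$O\bigl((2.28k)^k(n+m)\bigr).$$
*With $b\le k$ firefighters per round, the time is $O((2.28k/b)^k(n+m))$. With an arbitrary schedule, it is $O((4t_k)^k(n+m))$.*

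*Proof.* Correctness is Corollary 7. The space is polynomial because the recursion has depth at most $2k$.

For an arbitrary schedule, take $B=2t_k$ in Lemma 8. Each factor of the product is then at most $2$.

For $t_j=\lceil j/b\rceil$, we have $t_j-1\le(j-1)/b$. Take $B=5k/(4b)$. Since $-\ln(1-4u/5)$ is increasing on $[0,1]$, the product is at most
$$\prod_{j=0}^{k-1}\Bigl(1-\frac{4j}{5k}\Bigr)^{-1}\le\exp\Bigl(-k\int_0^1\ln\Bigl(1-\frac{4u}5\Bigr)\,du\Bigr)=\bigl(e\cdot5^{-1/4}\bigr)^k.$$
Finally, $\frac54\,e\cdot5^{-1/4}<2.28$. The first bound is the case $b=1$. ∎

### 3.2 A Matching Lower Bound, Even for One Critical Vertex

**Theorem 10.** *Unless the $k\times k$ Clique Hypothesis fails,* SACS *has no algorithm with running time $2^{o(k\log k)}n^{O(1)}$, even on undirected graphs with $|C|=1$. The same holds for every fixed number $b$ of firefighters per round.*

Let $F$ be a graph on $[q]\times[q]$, where $q\ge2$. By a *row clique* we mean a clique of the form $\{(i,x_i):i\in[q]\}$. Put
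$$h=4q,\qquad M=5q,\qquad T=8M=40q.$$
We first build an undirected graph $H$ with positive integer edge lengths and two terminals $s$ and $g$. Row cliques will correspond to certain deletions of $h$ vertices that raise the distance from $s$ to $g$ to at least $T$. We then turn $H$ into a firefighting instance.

**Selectors.** A *selector* has a *root* $z\in\{s,g\}$, and we write $\bar z$ for the other terminal. It consists of new vertices $w_0,\dots,w_{2q}$ and the following edges.

| Type | Edge | Length |
|---|---|---|
| rail | $w_{j-1}w_j$ for $j\in[2q]$ | $1$ |
| anchor | $zw_0$ | $M$ |
| anchor | $w_{q-1}\bar z$ | $6M$ |
| anchor | $zw_{q+1}$ | $3M$ |
| anchor | $w_{2q}\bar z$ | $4M$ |
| entry | $zw_a$ for $a\in[q]$ | $2M+2a$ |
| chord | $w_{a-1}w_{a+q+1}$ for $a\in[q-1]$ | $2M$ |

The two *lanes* of the selector are the paths $z,w_0,\dots,w_{q-1},\bar z$ and $z,w_{q+1},\dots,w_{2q},\bar z$. Each has length $7M+q-1=T-h-1$.

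For $a\in[q]$, *window $a$* is the path $w_a,\dots,w_{a+q-1}$, and its last vertex is *port $a$*. The entry edge $zw_a$ followed by window $a$ is a path from the root to port $a$ of length
$$\rho(a)=2M+2a+q-1<3M.$$

**The graph $H$.** For each $i\in[q]$, take a selector $L_i$ with root $s$ and a selector $L'_i$ with root $g$. Altogether there are $h$ lanes, and they are internally disjoint $s$–$g$ paths.

Two vertices of $F$ are *in conflict* if they are distinct and either lie in the same row or are non-adjacent. For every ordered pair $((i,a),(j,a'))$ in conflict, add a *conflict edge* between port $a$ of $L_i$ and port $a'$ of $L'_j$. Its length is
$$T-1-\rho(a)-\rho(a')>0.$$

A *transversal* is a subset of $V(H)$ that consists of exactly one internal vertex from each lane.

**Lemma 11.** *If some transversal $X$ satisfies $\operatorname{dist}_{H\setminus X}(s,g)\ge T$, then $F$ has a row clique.*

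*Proof.* In a given selector, the two vertices of $X$ are $w_{x-1}$ and $w_{y+q}$ for some $x,y\in[q]$. If $x>y$, then the path
$$z,\ w_0,\dots,w_{y-1},\ w_{y+q+1},\dots,w_{2q},\ \bar z$$
uses one chord, avoids $X$, and has length $7M+q-2<T$. Hence $x\le y$, so window $x$ avoids $X$.

Choose windows $a_i$ of $L_i$ and $a'_i$ of $L'_i$ that avoid $X$. Suppose that $(i,a_i)$ and $(j,a'_j)$ are in conflict. Then the two windows, their entry edges and the conflict edge form an $s$–$g$ path of length $T-1$ in $H\setminus X$, a contradiction.

Taking $i=j$ shows that $a_i=a'_i$. Taking $i\ne j$ then shows that $(i,a_i)$ and $(j,a_j)$ are adjacent. ∎

**Lemma 12.** *If $F$ has a row clique, then some transversal $X$ satisfies $\operatorname{dist}_{H\setminus X}(s,g)\ge T$.*

*Proof.* Let $\{(i,x_i):i\in[q]\}$ be a row clique. Let $X$ consist of the vertices $w_{x_i-1}$ and $w_{x_i+q}$ of both $L_i$ and $L'_i$, for all $i$. We construct a function $\pi$ on the vertices of $H\setminus X$ with $\pi(s)=0$ and $\pi(g)=T$, whose values at the ends of any edge differ by at most the length of that edge. This proves the distance bound.

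Consider $L_i$ or $L'_i$, and write $x=x_i$. Put $f(z)=0$, $f(\bar z)=8M$, and
$$f(w_j)=\begin{cases}M&\text{if }j<x-1\quad\text{(the head)},\\ 2M+x+j&\text{if }x\le j\le x+q-1\quad\text{(the window)},\\ 4M&\text{if }j>x+q\quad\text{(the tail)}.\end{cases}$$
All values on the window lie between $2M$ and $3M$. We check that $f$ respects the length of every surviving edge of the selector.

- *Rail edges.* Both ends lie in the same one of the three parts, so their values differ by at most $1$.
- *Anchors.* Unless they are deleted, $w_0$ is in the head, $w_{2q}$ is in the tail, and $w_{q-1}$ and $w_{q+1}$ are in the window. The four required bounds follow.
- *Entries.* A surviving vertex $w_a$ with $a\in[q]$ is in the head or in the window. In the first case its value is $M$. In the second case $a\ge x$, so its value is $2M+x+a\le2M+2a$.
- *Chords.* The end $w_{a-1}$ is in the head if $a<x$, and otherwise in the window. The end $w_{a+q+1}$ is in the tail if $a\ge x$, and otherwise in the window. So at least one end is in the window, and the values differ by at most $2M$.

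Next, let $u$ be port $a$ and suppose that it survives. Its index is at least $q$, so it lies in the window or in the tail. In the first case, $a\le x$ and $f(u)=\rho(a)+x-a$. In the second case, $f(u)=4M>\rho(a)$. Therefore
$$\rho(a)\le f(u)\le4M,\qquad\text{and } f(u)=\rho(a)\text{ only if }a=x.\tag{1}$$

Define $\pi=f$ on each $L_i$ and $\pi=T-f$ on each $L'_i$. These definitions agree at the terminals, and $\pi$ respects all selector edges.

It remains to consider a surviving conflict edge between port $a$ of $L_i$ and port $a'$ of $L'_j$. Call its ends $u$ and $u'$. The vertices $(i,x_i)$ and $(j,x_j)$ are not in conflict, so $(a,a')\ne(x_i,x_j)$. By (1) and integrality,
$$0\le\pi(u')-\pi(u)=T-f(u)-f(u')\le T-1-\rho(a)-\rho(a').$$
The right-hand side is the length of the edge. ∎

**The firefighting instance.** Let $k=bT$, so that $t_k=T$. We construct an unweighted undirected graph $G$ in three steps.

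1. Replace each edge of $H$ of length $\ell$ by a path with $\ell$ edges. Add $k+1$ new internally disjoint $s$–$g$ paths of length $T$, called *bypasses*. Denote the result by $H'$.
2. Replace $g$ by $k-h$ copies, called *gates*, each with the same neighbourhood as $g$.
3. Add a vertex $c$ adjacent to all gates, and set $C=\{c\}$.

**Lemma 13.** *With $b$ firefighters per round, $(G,s,C,k)$ is a* YES*-instance if and only if $F$ has a row clique.*

*Proof.* Suppose that $F$ has a row clique. Let $Z$ consist of all gates and the transversal $X$ of Lemma 12. This is an $s$–$C$ separator of size $k$.

Every edge of $H$ at $s$, and every bypass, has length at least $M>h$. So the vertices of $X$ have arrival time greater than $h$, and the first $h$ firefighters can serve them. Each gate has arrival time $\operatorname{dist}_{H'\setminus X}(s,g)\ge T$, so the remaining firefighters can serve the gates. Thus $Z$ is a solution.

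Conversely, let $Z$ be a solution. Since $|Z|\le k$, the interior of some bypass avoids $Z$. Hence $Z$ contains every gate. The set $X'$ of its other vertices has size at most $h$, and all gates have the same arrival time
$$D=\operatorname{dist}_{H'\setminus X'}(s,g).$$

The $k-h$ gates are protected within the first $D$ rounds. Thus $bD\ge bT-h$, and so $D\ge T-h$. Each lane has length $T-h-1$, so $X'$ meets all $h$ subdivided lanes. These are internally disjoint, and hence $X'$ consists of exactly one internal vertex from each.

The gates and the vertices of $X'$ are therefore $k$ vertices served by distinct firefighters. One of them has arrival time at least $t_k=T$. A vertex of $X'$ is reached from $s$ along its own lane in fewer than $T$ steps. So the vertex in question is a gate, and $D\ge T$.

Finally, replace each subdivision vertex in $X'$ by a non-terminal end of the edge that it subdivides. This gives a transversal $X$ of $H$. Every $s$–$g$ path in $H\setminus X$ yields a path of the same length in $H'\setminus X'$. Hence $\operatorname{dist}_{H\setminus X}(s,g)\ge T$, and Lemma 11 gives a row clique. ∎

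*Proof of Theorem 10.* For fixed $b$, the construction takes time polynomial in $q$ and has $k=40bq$. By Lemma 13, an algorithm for SACS with running time $2^{o(k\log k)}n^{O(1)}$ would solve $q\times q$ CLIQUE in time $2^{o(q\log q)}$. ∎

The reduction also has a consequence for satisfiability. A 3-CNF formula of size $N$ reduces to $q\times q$ CLIQUE with $q=O(N/\log N)$ [14] (see also [16, Table 1]). A $2^{O(k)}n^{O(1)}$-time algorithm for SACS would therefore solve 3-SAT in time $2^{O(N/\log N)}$. The bound reported for the recently announced algorithms is $2^{O(N/\sqrt{\log N})}$ [16].

## 4 The Containment Model

We now return to the additional requirement mentioned in Section 2. In the *containment model* there is one firefighter per round, the set $C$ must be saved, and no vertex may catch fire after round $k$. By Lemma 3, we are looking for a solution $X$ such that $d_X(v)\le k$ for every $v\in R(s,X)$. We call such a solution *containing*.

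**Theorem 14.** *In the containment model,* SACS *can be solved in time $O(k^k(n+m))$. Unless the $k\times k$ Clique Hypothesis fails, it cannot be solved in time $2^{o(k\log k)}n^{O(1)}$, even on undirected graphs with $|C|=1$.*

*Proof.* For the upper bound, we recurse on a set $Y$, which is initially empty. Call a vertex *bad* if its distance from $s$ in $G\setminus Y$ is exactly $k+1$, or if it lies in $C$ and this distance is at most $k$.

- If there is no bad vertex, return $Y$ if it is timely, and NO otherwise.
- If there is a bad vertex and $|Y|=k$, return NO.
- Otherwise, take a shortest path $P$ from $s$ to a bad vertex in $G\setminus Y$. Branch on adding to $Y$ one vertex of $P$ outside $C\cup\{s\}$.

If there is no bad vertex, then every vertex of $R(s,Y)$ is within distance $k$ of $s$ in $G\setminus Y$ and lies outside $C$. So every returned set is a containing solution.

Conversely, let $X$ be a containing solution in which $Y$ is settled, as is the case initially. If there is no bad vertex, then $Y$ is returned by Lemma 5(a). Otherwise $X$ meets every shortest path in $G\setminus Y$ from $s$ to a bad vertex: if it did not, either a critical vertex would burn or some vertex would catch fire in round $k+1$. Hence $|Y|<k$, and by Lemma 5(b) some branch keeps $Y$ settled in $X$. By induction, the algorithm returns a set.

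There are at most $\sum_{r=0}^k(k+1)^r=O(k^k)$ calls, each taking time $O(n+m)$.

For the lower bound, take the construction of Section 3.2 with $b=1$, which has $T-h$ gates. Raise the budget to $2T$ and make the following changes.

- Use $2T+1$ bypasses.
- Add to $H'$ a new path of length $T$ from $s$ to each vertex $w_j$ of each selector.
- Add to $G$ a family of $T$ new internally disjoint $s$–$c$ paths of length $2T+1$, called *padding paths*.

Suppose that $F$ has a row clique. The added paths have length at least $T$, so we can still protect the transversal and the gates in the first $T$ rounds. In the next $T$ rounds, we protect the neighbours of $c$ on the padding paths, each of which has arrival time $2T$. This saves $c$.

Every unprotected vertex $w_j$ burns by round $T$. Any other vertex of $H'$ that burns lies on a path of length at most $T$ with unprotected interior that starts at $s$ or at an unprotected vertex $w_j$. Thus no vertex catches fire after round $2T$.

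Conversely, a solution contains all $T-h$ gates, because of the bypasses, and an internal vertex of each of the $T$ padding paths. So it has a set $X'$ of at most $h$ vertices in $H'\setminus\{s,g\}$. As in Lemma 13, the gates have arrival time at least $T-h$, and therefore $X'$ consists of one vertex from each subdivided lane.

The $T$ vertices formed by $X'$ and the gates are protected in distinct rounds, so one of them has arrival time at least $T$. It must be a gate. The last paragraph of the proof of Lemma 13 now gives a row clique. Since the budget is $80q$, the lower bound follows. ∎

## 5 Summary and Conclusions

We have reduced the running time for saving a critical set with $k$ firefighters from $k^{O(k^3)}nm^2$ to $O((2.28k)^k(n+m))$, and extended the algorithm to directed graphs and arbitrary schedules. Under the $k\times k$ Clique Hypothesis, the optimal dependence on $k$ is $2^{\Theta(k\log k)}$, whether or not the fire must stop within $k$ rounds. Our bounds do not determine the constant in the exponent. It remains open whether time $k^{(1-\varepsilon)k}n^{O(1)}$ is achievable for some $\varepsilon>0$, and whether the lower bound follows from a weaker hypothesis.
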